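\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mdframed,xcolor,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\RefF}{\mathrm{Ref}}
\newcommand{\Vz}{\mathsf{V}^0}
\newcommand{\SB}{\Sigma^B_0}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Blk}{\mathrm{Blk}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs That Proofs Are Long:\\
Haken's Lower Bound in Polynomial-Size Bounded-Depth Frege}
\author{Claude}
\date{Autonomous unpublished manuscript}

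\begin{document}
\maketitle

\begin{abstract}
Let $\RefF_s(F)$ be the CNF stating that $F$ has a resolution refutation with
$s$ lines. Refuting it amounts to proving a resolution lower bound. Pudl\'ak
asked whether bounded-depth Frege can prove nontrivial resolution lower bounds
in \emph{polynomial} size. The best known proofs, due to Li, Li, and Ren and
to Arteche, de Rezende, Khaniki, and Risse, have quasipolynomial size. We
answer the question positively, for the pigeonhole principle $\PHP_n$.
\begin{itemize}
\item For every fixed $j$ and all $n\le s\le 2^{n/\log^{(j)}n}$, the formula
$\RefF_s(\PHP_n)$ has bounded-depth Frege refutations of size $s^{O(1)}$. Here
$\log^{(j)}$ is the $j$-fold iterated logarithm.
\item The same statement for $s=2^{\eps n}$, for some $\eps>0$, is
\emph{equivalent} to the existence of polynomial-size bounded-depth Frege
proofs of the weak pigeonhole principle, a long-standing open problem.
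\end{itemize}
We start from the view of Li, Li, and Ren that a resolution lower bound is a
compression argument followed by a local search. We show that a purported short
refutation compresses so strongly that it supplies the memory needed for the
local search.

As a corollary, the Proof Analysis Problem for bounded-depth Frege is
$\mathsf{NP}$-hard under polynomial-time reductions.
\end{abstract}

\tableofcontents

\section{Introduction}

Haken \cite{Hak85} proved that resolution needs $2^{\Omega(n)}$ lines to refute
the pigeonhole principle $\PHP_n$. For fixed $n$ and $s$, the claim that no
refutation has $s$ lines is itself a propositional statement: it says that a
certain CNF $\RefF_s(\PHP_n)$ is unsatisfiable. So we may ask which proof
systems can prove Haken's theorem efficiently.

Both ends of the scale are understood. Extended Frege has polynomial-size
proofs, by the formalization of Cook and Pitassi \cite{CP90}. Resolution has no
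short proofs of nontrivial lower bounds against itself \cite{AM20,Gar19}. The
natural system in between is bounded-depth Frege, and Pudl\'ak
\cite[Problem~3]{Pud20} asked about it. We follow the formulation in
\cite{ARKR26}, where the question is recorded as open.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!10]
\begin{problem}[Informal]\label{prob:main}
Does bounded-depth Frege have \emph{polynomial-size} proofs of nontrivial
resolution lower bounds?
\end{problem}
\end{mdframed}

Li, Li, and Ren \cite{LLR24} formalized Haken's theorem in a weak theory of
bounded arithmetic. This gives quasipolynomial-size bounded-depth proofs when
$s=2^{\Omega(n)}$. Arteche, de Rezende, Khaniki, and Risse \cite{ARKR26}
obtained quasipolynomial size for smaller $s$ as well, down to $s=n^{O(1)}$.

There is a reason to doubt that the quasipolynomial overhead can be removed.
These proofs rely on weak pigeonhole principles, and Li, Li, and Ren showed
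that, up to quasipolynomial factors, such a principle is necessary for
\emph{every} resolution size lower bound. Whether the weak pigeonhole principle
has polynomial-size bounded-depth proofs has been open since the work of Paris,
Wilkie, and Woods \cite{PWW88}. We show that this obstacle applies only at the
very top of the range of $s$.

\begin{theorem}[Main Result; Informal]
Bounded-depth Frege proves in polynomial size that $\PHP_n$ requires resolution
refutations with more than $s$ lines, for every $s$ between $n$ and
$2^{n/\log\log\cdots\log n}$. It does so for $s=2^{\Omega(n)}$ if and only if
it proves the weak pigeonhole principle in polynomial size.
\end{theorem}

The formal statements are in Section~\ref{sec:results}. We point out three
features of the result.

\begin{itemize}
\item \textbf{One depth for almost the whole range.} A single constant depth
handles all $s\le 2^{n/\log n}$, including polynomial, barely superpolynomial
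and subexponential values of $s$.

\item \textbf{A purported refutation is more than a weak pigeonhole
counterexample.} A failure of the weak pigeonhole principle packs two numbers
into one. We show that a short refutation of $\PHP_n$ packs an \emph{unbounded}
number of them into one, and this can be refuted in polynomial size.

\item \textbf{Polynomial-time hardness of proof analysis.} Our proofs can be
constructed in polynomial time. This gives the polynomial-time
$\mathsf{NP}$-hardness that was left open in \cite{ARKR26}.
\end{itemize}

\subsection{More Background}

\paragraph{Refuter problems.}
Li, Li, and Ren \cite{LLR24} attach to a lower bound the problem of finding an
invalid step in a purported short proof. For Haken's theorem they show that
this problem is complete for a class $\mathrm{rwPHP}(\mathsf{PLS})$, which
combines the retraction weak pigeonhole principle with local search. Their
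upper bound describes a bad random restriction by a line of the purported proof
and a short hint. It then uses local search to find a wide line that survives a
given restriction. Their lower bound, building on \cite{dRGN21}, turns a
failure of the weak pigeonhole principle into a purported proof. We use both
directions.

\paragraph{Polynomial versus quasipolynomial size.}
A bounded-depth proof of size $s^{O(1)}$ can, in effect, quantify over objects
of $O(\log s)$ bits. With quasipolynomial size it can quantify over objects of
$(\log s)^{O(1)}$ bits. The theories in \cite{LLR24,ARKR26}, and the usual
reductions between search problems, allow the latter. So they do not
distinguish the two sizes.

\paragraph{The weak pigeonhole principle.}
Let $\WPHP_a$ be the CNF stating that $a^2$ pigeons fit into $a$ holes. For
every fixed $j$ it has bounded-depth refutations of size
$a^{O(\log^{(j)}a)}$ \cite{PWW88}; see also \cite{MPW02}. Neither a polynomial
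upper bound nor a superpolynomial lower bound for all constant depths is known.

\subsection{Our Settings}

A \emph{resolution refutation} of $F$ with $s$ lines is a sequence of clauses
$C_0,\dots,C_{s-1}$ in which $C_{s-1}$ is empty and each $C_i$ satisfies one of
the following:
\begin{itemize}
\item $C_i$ contains a clause of $F$; or
\item there are $i',i''<i$ and a variable $x$ with
$C_{i'}\subseteq C_i\cup\{x\}$ and $C_{i''}\subseteq C_i\cup\{\bar x\}$.
\end{itemize}
The CNF $\RefF_s(F)$ has a variable saying that a given literal lies in a given
line, and a variable for each possible justification of each line. Its clauses
say that every line has a justification, that each chosen justification
satisfies the inclusions above, and that the last line is empty. Its size is
polynomial in $s+|F|$.

\begin{remark}[Other encodings]
The encodings in \cite{AM20,LLR24,ARKR26} differ in how pointers are written
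and in whether lines may be disabled. In each of them our variables are
definable by constant-depth formulas, after replacing a disabled line by a
clause of $F$. Our clauses then have short bounded-depth derivations. So
Theorem~\ref{thm:main} and Corollary~\ref{cor:pap} hold for those encodings
too.
\end{remark}

By \emph{depth-$d$ Frege} we mean the usual sequent calculus with unbounded
fan-in connectives, restricted to formulas of depth at most $d$. We allow
slightly more general formulas than $\PHP_n$. Say that $F$ is \emph{built on}
$\PHP_n$ via $\tau$ if $\tau$ assigns all variables of $F$ that are not
variables of $\PHP_n$, and every clause of $F$ is either satisfied by $\tau$ or
contains a clause of $\PHP_n$.

\subsection{Our Results}\label{sec:results}

\subsubsection{Polynomial-Size Proofs of Haken's Lower Bound}

Our main theorem answers Problem~\ref{prob:main}.

\begin{theorem}\label{thm:main}
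For every $j\ge1$ there are constants $d,c,n_0$ such that the following holds.
Let $n\ge n_0$ and $n\le s\le 2^{n/\log^{(j)}n}$, and let $F$ be built on
$\PHP_n$ via $\tau$. Then $\RefF_s(F)$ has a depth-$d$ Frege refutation of size
at most $(s+|F|)^c$. It can be computed from $(F,\tau,1^s)$ in polynomial time.
\end{theorem}

\subsubsection{The Truly Exponential Regime}

The iterated logarithm cannot be replaced by a constant without settling the
complexity of the weak pigeonhole principle.

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item For some $\eps>0$, the formulas
$\RefF_{\lfloor 2^{\eps n}\rfloor}(\PHP_n)$ have polynomial-size bounded-depth
Frege refutations for all large $n$.
\item The formulas $\WPHP_a$ have polynomial-size bounded-depth Frege
refutations.
\end{enumerate}
\end{theorem}

\subsubsection{Application}

In the \emph{Proof Analysis Problem} for a proof system $S$ \cite{AARK25}, we
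are given a CNF $\varphi$, a number $s$ in unary, and an $S$-refutation of
$\RefF_s(\varphi)$. The task is to decide whether $\varphi$ is satisfiable. For
resolution this takes polynomial time once $s$ is a large enough polynomial,
while for Extended Frege it is $\mathsf{NP}$-hard \cite{AARK25}. For
bounded-depth Frege it was known to be $\mathsf{NP}$-hard under
quasipolynomial-time reductions \cite{ARKR26}.

\begin{corollary}\label{cor:pap}
There is a constant $d$ such that, for every $S$ that p-simulates depth-$d$
Frege and every constant $b\ge1$, the Proof Analysis Problem for $S$ is
$\mathsf{NP}$-hard under polynomial-time many-one reductions, even when
$s\ge|\varphi|^b$.
\end{corollary}

\subsection{Discussions and Future Directions}

\paragraph{Depth.}
We do not optimize $d$ or $c$. The quasipolynomial proofs of
\cite{LLR24,ARKR26} have much smaller depth, and the hardness result of
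\cite{ARKR26} holds already at depth $2$. The least depth at which
Theorem~\ref{thm:main} holds remains open.

\paragraph{Uniformity.}
Our propositional proofs are computable in polynomial time, but they contain
precomputed tables whose correctness is checked by evaluation. We do not show
that the theory $\Vz$ proves that these tables exist. So we do not claim that
$\Vz$ alone proves Haken's theorem.

\paragraph{Stronger systems.}
Our compression step uses that the relevant part of a clause can be cut into
pieces of $O(\log s)$ bits. We do not know an analogue for lower bounds proved
by switching lemmas.

\subsection{Further Related Works}

\paragraph{Proving lower bounds in weak systems.}
Formulas of the form $\RefF_s(F)$ underlie the hardness of automating
resolution \cite{AM20}, $k$-DNF resolution \cite{Gar24} and algebraic systems
\cite{dRGN21}. On the positive side, Davis and Robere \cite{DR26} show that
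$\mathrm{Res}(\log)$ proves lower bounds against bounded-depth Frege proofs of
exponential length whose lines have polynomial size.

\paragraph{Origin of the ingredients.}
The split into compression and local search is from \cite{LLR24}. The tree
construction and the diagonalization in Section~\ref{sec:arrays} are due to
Paris, Wilkie, and Woods \cite{PWW88}; we reprove them in the form we need.
Section~\ref{sec:wide} adapts the monotone width argument of Beame and Pitassi
\cite{BP96} and the argument of Ben-Sasson and Wigderson \cite{BW01} for sparse
graphs. Section~\ref{sec:code} uses standard coding theory: concatenation
\cite{For66}, list recovery \cite{GI01}, and a greedy potential argument in the
style of \cite{GHSZ02}. Restrictions were derandomized in \cite{ARKR26} by
limited independence, whereas we need them to be \emph{decodable} from a line.
To our knowledge, the new ideas are this decoding with unbounded stretch and
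the induction in Section~\ref{sec:induction}.

\subsection*{Paper Organization}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim}
fixes the formal framework. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:upper}, Theorem~\ref{thm:equiv} in Section~\ref{sec:reversal},
and Corollary~\ref{cor:pap} in Section~\ref{sec:app}.

\section{Technical Overview}\label{sec:overview}

Let $\Pi$ be a purported refutation of $\PHP_n$ with $s$ lines. Let
$\ell=\Theta(\log s)$ and $a=2^\ell$. We may quantify over constantly many
numbers below $a$, and over nothing longer.

\subsection{Two Obstacles}

Restrict attention to a sparse sub-instance with $\Theta(k\ell)$ pigeons, where
$k$ is a parameter. Following \cite{LLR24}, the lower bound has two steps.
\begin{itemize}
\item (Local search) For every restriction $\rho$, some wide line of $\Pi$ is
not satisfied by $\rho$.
\item (Compression) Given that line, $\rho$ has a short description. So all
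restrictions have short descriptions, which is impossible.
\end{itemize}
If $k$ is constant, the local search deals with objects of $O(\ell)$ bits and
is affordable. But then the compression only yields an injection from $[a^2]$
into $[a]$, which we do not know how to refute in polynomial size. If $k$ is
unbounded, the local search must quantify over objects that are too long. Also,
the usual compression still saves only a constant fraction of the bits.

\subsection{Compression with Unbounded Stretch}

We use only restrictions that are codewords $\Enc(\mu)$ of messages $\mu$ with
$k\ell$ bits. A wide line rules out a constant fraction of all the local
choices that a restriction can make. The code is designed so that a codeword
avoiding all these choices is determined by the line and $\ell/2$ further bits.
Hence \emph{every} message of $k\ell$ bits is named by \emph{one} number below
$a$.

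The code is a concatenation of two small codes. Each is a table with $a^{O(1)}$
entries, so its properties can be verified by evaluation. No algebra or
probability is done inside the proof system.

If $k\ge\log^{(j)}\ell$, such a naming scheme is refutable in polynomial size,
by the argument of \cite{PWW88}.

\subsection{The Compression Pays for the Local Search}

It remains to run the local search for unbounded $k$. Suppose that we already
have names for all strings of $(k/2)\ell$ bits. Names can be nested, so we also
have names for all strings of $k^2\ell$ bits. This is enough for every object
in the local search at scale $k$, so we can quantify over names in place of
objects. The local search and the code then give names for all strings of
$k\ell$ bits.

The new names are decoded \emph{directly from $\Pi$}, without reference to the
old ones. The old names occur only in the proof that the new ones work.
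Therefore a single bounded-depth formula describes the naming scheme at every
scale, and we can use induction on $k$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{0,\dots,n-1\}$. Logarithms are to base $2$.

\subsection{Pigeonhole Principle}

The CNF $\PHP_n$ has variables $x_{p,t}$ for pigeons $p\in[n+1]$ and holes
$t\in[n]$. It has a \emph{pigeon clause} $\bigvee_t x_{p,t}$ for each $p$, and
a \emph{hole clause} $\bar x_{p,t}\vee\bar x_{p',t}$ for each $t$ and
$p\ne p'$. The CNF $\WPHP_a$ is defined in the same way with $a^2$ pigeons and
$a$ holes.

\subsection{Bounded Arithmetic}

We describe our propositional proofs through the theory $\Vz$ \cite{CN10}. It
has a sort for numbers and a sort for binary strings. A $\SB$ formula has
bounded number quantifiers and no string quantifiers, although it may have
string parameters. The theory proves comprehension, induction and minimization
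for $\SB$ formulas.

Fix values for the number variables and lengths for the string variables of a
$\SB$ formula. It then translates into a constant-depth propositional formula
in the bits of the strings, of size polynomial in these values and lengths.

\begin{fact}[{\cite[Chapter VII]{CN10}}]\label{fact:trans}
If $\Vz$ proves a $\SB$ formula, then its translations have bounded-depth Frege
proofs that can be computed in time polynomial in the values of the number
variables and the lengths of the strings.
\end{fact}

We use two standard facts about what $\Vz$ can do given a number $a=2^\ell$.

\begin{fact}[Short strings; {\cite[Chapter III]{CN10}}]\label{fact:short}
The bits of a number are $\SB$-definable. For each constant $c$, $\Vz$ proves
that every string of at most $c\ell$ bits is the binary expansion of a number
below $a^c$.
\end{fact}

\begin{fact}[Counting small sets; \cite{PW87}, see also \cite{Mul13}]
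\label{fact:count}
For each constant $c$, the cardinality of a set $X\subseteq[\ell^c]$ has a
$\SB$ definition for which $\Vz$ proves $|\emptyset|=0$ and
$|X\cap[i+1]|=|X\cap[i]|+X(i)$.
\end{fact}

For Fact~\ref{fact:count}, note that the partial sums of $\sqrt\ell$ numbers of
$O(\log\ell)$ bits fit into one number, and that $2c$ rounds of such additions
suffice. Induction then gives the usual counting rules for these sets.
Cardinality is additive on disjoint unions, it does not grow under definable
maps, and a $0/1$ matrix has the same sum by rows as by columns. Every set that
we count has a universe of size at most $\ell^3$.

\paragraph{Lookup tables.}
A \emph{lookup table} is a string parameter of length $a^{O(1)}$, for which we
will substitute a particular string. Inside $\Vz$ we may assume any $\SB$
statement that is true of the chosen tables. After the substitution, the
translation of that statement is a true constant-depth formula without
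variables. Such a formula has a polynomial-size bounded-depth proof by
evaluation. By Fact~\ref{fact:short}, such statements may quantify over all
objects of $O(\ell)$ bits.

\subsection{Expanders and Parameters}\label{sec:params}

\begin{fact}[\cite{CRVW02}]\label{fact:exp}
There are constants $D,\Delta,\gamma>0$ such that, for every large power of two
$m$, one can construct in polynomial time a bipartite graph $(V,U)$ with the
following properties. We have $|V|=8m$ and $|U|=m$. Degrees are at most $D$ in
$V$ and at most $\Delta$ in $U$. Every $A\subseteq V$ with $|A|\le\gamma m$ has
at least $D|A|/2$ neighbors.
\end{fact}

The lossless expanders of \cite{CRVW02} give this with $m/2$ right vertices and
no bound on their degrees. Splitting right vertices into copies of degree at
most $\Delta=16D$ preserves expansion and leaves at most $m$ of them. We then
pad with isolated vertices. We may assume that $1/\gamma$ is a power of two.

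Fix a constant $\delta\le\gamma/(12\Delta)$ such that $1/\delta$ is a power of
two. Fix a constant power of two $k_0\ge16$ that is large enough in terms of
$\Delta$ and $\delta$. Given $s\ge n$, let
\[
\ell=\text{the least power of two with }\ell\ge2\log s,\qquad
a=2^\ell\le s^4,\qquad m=8\ell/\delta^2 .
\]
A \emph{scale} is a power of two $k$ such that
\begin{equation}\label{eq:scale}
k\ge k_0,\qquad k^4\le\ell,\qquad 8km\le n .
\end{equation}
If $K$ is a scale, then so is every power of two between $k_0$ and $K$.

The graph of Fact~\ref{fact:exp} is our first lookup table. For
$B\subseteq U$, let $A(B)$ be the set of $v\in V$ all of whose neighbors lie in
$B$. Besides the degree bounds, we assume that
\begin{equation}\label{eq:exp}
|B|<D\gamma m/2\quad\Longrightarrow\quad |A(B)|\le 2|B|/D .
\end{equation}
This is true of the graph. By expansion, $A(B)$ has no subset of size
$\gamma m$, and so $|B|\ge D|A(B)|/2$. It is a $\SB$ statement because $B$ has
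$m=O(\ell)$ bits.

\section{Refuting Short Resolution Proofs in Polynomial Size}\label{sec:upper}

In this section, statements marked $(\Vz)$ are proved in $\Vz$ from the
assumptions on the lookup tables. The scale $k$ is always a free number
variable, so one formula serves for all scales.

\subsection{Complete Arrays}\label{sec:arrays}

\begin{definition}
A \emph{$k$-array} is a string $Y$ that codes $a$ rows $Y_0,\dots,Y_{a-1}$ of
$k\ell$ bits each. We also view a row as $k$ numbers
$Y_z[0],\dots,Y_z[k-1]$ below $a$. The array is \emph{complete} if every string
of $k\ell$ bits is one of its rows.
\end{definition}

Completeness quantifies over strings, but it is equivalent to a $\SB$ property.

\begin{lemma}[$\Vz$]\label{lem:flip}
An array is complete if and only if it has an all-zero row and flipping any bit
of any row gives a row.
\end{lemma}
\begin{proof}
The forward direction follows from comprehension. Conversely, let $X$ be a
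string. By induction on $i$, some row agrees with $X$ on the first $i$ bits and
is zero afterwards.
\end{proof}

\begin{lemma}[$\Vz$; after \cite{PWW88}]\label{lem:tree}
Let $k\ge2$ and $1\le h\le\min(k,\ell)$. If there is a complete $k$-array, then
there is a complete $2^h$-array.
\end{lemma}
\begin{proof}
Let $Y$ be a complete $k$-array. We regard $Y_z[0]$ and $Y_z[1]$ as the two
children of $z$. For a binary word $e=e_1\cdots e_i$ with $i\le h$, we want to
define the descendant $z\cdot e$. Note that $e$ is coded by a number, since
$h\le\ell$.

For the empty word put $z\cdot e=z$. Otherwise, say that $z\cdot e=z'$ if there
is a row whose first $i$ entries $z_1,\dots,z_i$ satisfy
\[
z_1=Y_z[e_1],\qquad z_{t+1}=Y_{z_t}[e_{t+1}]\ \ (1\le t<i),\qquad z_i=z' .
\]
This is a $\SB$ formula. Such a row exists by induction on $i$: overwrite one
entry of the previous row and use completeness. The entries $z_t$ are unique by
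induction on $t$. Another induction on the length of $e$ gives
$z\cdot(be)=Y_z[b]\cdot e$ for a bit $b$.

Define a $2^h$-array by $Z_z[e]=z\cdot e$ for $e\in\{0,1\}^h$. Let $X$ be any
sequence of $2^h$ numbers below $a$, indexed by $\{0,1\}^h$. We prove the
following $\SB$ statement by induction on $i\le h$:
\[
\forall e'\in\{0,1\}^{h-i}\ \exists z<a\ \forall e\in\{0,1\}^i\quad
z\cdot e=X[e'e].
\]
For $i=0$ take $z=X[e']$. For the inductive step, take witnesses $z^0,z^1$ for
$e'0$ and $e'1$. By completeness there is $z$ with $Y_z[0]=z^0$ and
$Y_z[1]=z^1$, and this $z$ works. The case $i=h$ says that $X$ is a row of $Z$.
\end{proof}

Define $\lambda_0=\ell$ and $\lambda_{i+1}=\max(2,\lceil\log\lambda_i\rceil)$.

\begin{corollary}[$\Vz$; after \cite{PWW88}]\label{cor:diag}
For each fixed $j$, there is no complete $k$-array with $k\ge\lambda_j$.
\end{corollary}
\begin{proof}
Truncating the rows of a complete array leaves it complete. So $j$ applications
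of Lemma~\ref{lem:tree} give a complete $\ell$-array, and one more gives a
complete $a$-array $Z$. Let $X[z]=1$ if $Z_z[z]=0$, and $X[z]=0$ otherwise.
Then $X$ is not a row of $Z$, a contradiction.
\end{proof}

\subsection{Finding a Wide Line}\label{sec:wide}

Fix a scale $k$, a CNF $F$ built on $\PHP_n$ via $\tau$, and a resolution
refutation $\Pi=(C_0,\dots,C_{s-1})$ of $F$.

\paragraph{The sub-instance.}
Identify the first $8km$ pigeons with $V\times[k]$ and the first $6km$ holes
with $U\times[6k]$. We call these the \emph{inner} pigeons and holes. The $6k$
holes over $u\in U$ form the \emph{bin} $u$. A pigeon over $v$ is
\emph{adjacent} to the bin $u$, and to all its holes, if $vu$ is an edge of the
expander.

A \emph{placement} $f$ is a partial map that sends inner holes to adjacent
inner pigeons. It \emph{covers} the pigeons in its range. It determines a truth
assignment as follows.
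\begin{itemize}
\item Set $x_{f(t),t}=1$ for each $t$ in the domain of $f$.
\item Set $x_{p,\,p-2km}=1$ for each pigeon $p\ge8km$. These holes are distinct
and are not inner.
\item Set all other variables of $\PHP_n$ to $0$, and use $\tau$ for the
remaining variables.
\end{itemize}
This assignment satisfies every clause of $\PHP_n$ except the pigeon clauses of
uncovered inner pigeons.

A placement takes $6km\lceil\log(\Delta k+1)\rceil$ bits to write down, and a
set of inner pigeons takes $8km$ bits. Both numbers are at most $k^2\ell$,
because $k\ge k_0$. A \emph{catalogue} is a string that codes any number of
rows of $k^2\ell$ bits, such that every string of that length is a row. Given a
catalogue as a parameter, quantifiers over placements and over sets of inner
pigeons become bounded number quantifiers.

\paragraph{Restrictions.}
Split each bin into $k$ \emph{cells} of six holes, so there are $N=km$ cells.
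An \emph{option} for a cell consists of one of its six holes and one of the at
most $\Delta k$ adjacent pigeons. We pad with dummy options so that each cell
has exactly $Q=6\Delta k$ options. Thus the adjacent pigeon--hole pairs form a
subset of $[N]\times[Q]$.

A \emph{restriction} is a word $\rho\in[Q]^N$. We also view it as the placement
that carries out the chosen options and does nothing for dummies. It occupies
at most $k$ holes in each bin. We say that $\rho$ \emph{avoids}
$M\subseteq[N]\times[Q]$ if none of its chosen options is in $M$.

An adjacent pair $(p,t)$ is \emph{blocked} by a clause $C$ if $C$ contains
$x_{p,t}$, or contains $\bar x_{p',t}$ for some $p'\ne p$. Let
$\Blk_k(C)\subseteq[N]\times[Q]$ be the set of blocked pairs. It does not
depend on any restriction.

\begin{lemma}[$\Vz$]\label{lem:wide}
Suppose that there is a catalogue for scale $k$. Then for every restriction
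$\rho$ there is a line $C_i$ such that $|\Blk_k(C_i)|\ge\delta NQ$ and $\rho$
avoids $\Blk_k(C_i)$.
\end{lemma}
\begin{proof}
Say that a set $I$ of inner pigeons \emph{forces} a clause $C$ if every
placement that extends $\rho$ and covers $I$ satisfies $C$. Using the
catalogue, both this relation and the statement ``some set of size less than
$y$ forces $C_i$'' are $\SB$. Let $w=\gamma km$.

\begin{claim}\label{claim:wide}
Let $I$ be a set of minimum size that forces $C$, and suppose that
$0<|I|<2w$. Then $|\Blk_k(C)|\ge k|I|/2$, and $\rho$ avoids $\Blk_k(C)$.
\end{claim}
\begin{proof}[Proof of the claim]
Call a bin \emph{crowded} if at least $4k$ pigeons of $I$ are adjacent to it,
and let $B$ be the set of crowded bins. Counting adjacencies in two ways gives
$4k|B|\le D|I|$, so $|B|<D\gamma m/2$. By \eqref{eq:exp}, we have
$|A(B)|\le|I|/(2k)$. There are $k$ pigeons over each vertex of $A(B)$. Hence at
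least half of the pigeons in $I$ are adjacent to a bin that is not crowded.

Let $p$ be such a pigeon and $u$ such a bin. By minimality, some placement $f$
extends $\rho$, covers $I\setminus\{p\}$, and falsifies $C$. It does not cover
$p$, since $I$ forces $C$. For each pigeon in $I\setminus\{p\}$, reserve the
first hole that $f$ sends to it. At most $4k$ holes of $u$ are reserved, and at
most $k$ are occupied by $\rho$. So at least $k$ holes of $u$ are of neither
kind.

Let $t$ be one of them, and change $f$ so that it sends $t$ to $p$. The new
placement extends $\rho$ and covers $I$, so it satisfies $C$. Only $x_{p,t}$
has changed to $1$, and only $x_{f(t),t}$ has changed to $0$ (if $f(t)$ was
defined). So $C$ blocks $(p,t)$. This gives $k$ blocked pairs for each of at
least $|I|/2$ pigeons.

Finally, suppose that $\rho$ sends a hole $t$ to a pigeon $p'$. The placement
$f$ above then sets $x_{p',t}=1$ and all other variables of the hole $t$ to
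$0$. Since $f$ falsifies $C$, the pair $(p',t)$ is not blocked.
\end{proof}

No set of size less than $w$ forces the empty clause. Indeed, the empty set
does not force it, because $\rho$ is a placement. For any other set of minimum
size, Claim~\ref{claim:wide} would give a blocked pair, and the empty clause
has none.

By $\SB$ minimization, there is a first line $C_i$ that is not forced by any
set of size less than $w$. Every clause of $F$ is forced by a set of size at
most $1$, so $C_i$ is derived from two earlier lines. Each of them is forced by
a set of size less than $w$, and the union of these two sets forces $C_i$.
Hence a set $I$ of minimum size that forces $C_i$ satisfies $w\le|I|<2w$. By
Claim~\ref{claim:wide}, $\rho$ avoids $\Blk_k(C_i)$ and
\[
|\Blk_k(C_i)|\ \ge\ \frac{kw}{2}\ =\ \frac{\gamma k^2m}{2}\ \ge\
\delta\cdot6\Delta k^2m\ =\ \delta NQ. \qedhere
\]
\end{proof}

\subsection{Decoding a Restriction from a Wide Line}\label{sec:code}

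\begin{lemma}\label{lem:code}
There are lookup tables, computable in time $2^{O(\ell)}$, and $\SB$-definable
maps $\Enc_k\colon\{0,1\}^{k\ell}\to[Q]^N$ and $\Dec_k$ such that $\Vz$ proves
the following for every scale $k$. If $M\subseteq[N]\times[Q]$ has size at
least $\delta NQ$ and $\Enc_k(\mu)$ avoids $M$, then $\Dec_k(M,\eta)=\mu$ for
some $\eta<2^{\ell/2}$.
\end{lemma}
\begin{proof}
Split the $N$ cells into $k^2$ \emph{groups} of $m/k$ cells each. Put
\[
r=\frac{\delta m}{4k}=\frac{2\ell}{\delta k},\qquad
\kappa=\frac{\delta k^2}{2}.
\]
Then $\kappa r=k\ell$. Both $\kappa$ and $r/k$ are integers, by
\eqref{eq:scale}. We first construct two codes, outside $\Vz$.

\paragraph{The inner code.}
A \emph{pattern} is a subset of $[m/k]\times[Q]$. It takes $6\Delta m=O(\ell)$
bits. Call it \emph{heavy} if its density is at least $\delta/2$. We construct
a map $E\colon\{0,1\}^r\to[Q]^{m/k}$ such that, for every heavy pattern $P$,
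fewer than $2^k$ symbols $\sigma$ have $E(\sigma)$ avoiding $P$.

A uniformly random word avoids a fixed heavy pattern with probability at most
$e^{-\delta m/(2k)}\le2^{-2r}$. We choose the $2^r$ words one at a time. Let
$n_P$ be the number of words chosen so far that avoid $P$, and let
\[
\Psi=\sum_{P\text{ heavy}}2^{r\,n_P}.
\]
Initially $\Psi\le2^{6\Delta m}$. Adding a random word multiplies $\Psi$ by at
most $1+2^{-r}$ in expectation, so we can always choose a word that does at
least as well. At the end $\Psi\le e\cdot2^{6\Delta m}$. Therefore, for every
heavy $P$,
\[
n_P\le\frac{6\Delta m+2}{r}\le\frac{32\Delta k}{\delta}<2^k .
\]
There are $Q^{m/k}\le2^m$ candidate words at each step, so the construction
takes time $2^{O(\ell)}$.

We tabulate $E$, the predicate ``heavy'', and a function $L(P,y)$ that returns
the $y$-th symbol whose word avoids $P$. We assume that the predicate is
correct and that the following true $\SB$ statement holds.
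\begin{enumerate}
\item[(I)] If $P$ is heavy and $E(\sigma)$ avoids $P$, then $L(P,y)=\sigma$ for
some $y<2^k$.
\end{enumerate}

\paragraph{The outer code.}
Let $R$ be the Reed--Solomon code of dimension $\kappa$ and length $k^2$ over
the field with $2^k$ elements. It exists because $k^2\le2^k$. A codeword has
$k^3\le\ell$ bits. So we can tabulate $R$ together with an interpolation
function $T$, and assume the following true $\SB$ statement.
\begin{enumerate}
\item[(O)] If $J\subseteq[k^2]$ and $|J|\ge\kappa$, then
$T(J,R(\xi)|_J)=\xi$ for every $\xi\in\{0,1\}^{\kappa k}$.
\end{enumerate}

\paragraph{Encoding.}
Cut $\mu$ into $r/k$ columns $\xi_1,\dots,\xi_{r/k}$ of $\kappa k$ bits each.
For each group $g\in[k^2]$, let $\sigma_g\in\{0,1\}^r$ be the concatenation of
the $g$-th symbols of $R(\xi_1),\dots,R(\xi_{r/k})$. On the group $g$, the word
$\Enc_k(\mu)$ is $E(\sigma_g)$.

\paragraph{Decoding.}
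Let $M_g$ be the pattern that $M$ induces on the group $g$, and let $J$ be the
set of $g$ for which $M_g$ is heavy. Read the first $k^3$ bits of $\eta$ as
numbers $y_g<2^k$ for $g\in[k^2]$. For $g\in J$ put $\sigma'_g=L(M_g,y_g)$.
These strings give one field element for each column and each $g\in J$. Apply
$T$ to each column, and let $\Dec_k(M,\eta)$ be the concatenation of the
results.

Every intermediate object here has $O(\ell)$ bits, and each output bit depends
on a constant number of nested table lookups. By Fact~\ref{fact:short}, both
maps are $\SB$-definable.

\paragraph{Correctness.}
We now argue in $\Vz$. Counting $M$ group by group gives
\[
\delta NQ\le|M|\le|J|\cdot\frac{NQ}{k^2}+\frac{\delta}{2}NQ,
\]
so $|J|\ge\kappa$. For $g\in J$, the word $E(\sigma_g)$ avoids $M_g$. By (I),
there is a least $y_g<2^k$ with $L(M_g,y_g)=\sigma_g$. Put $y_g=0$ for
$g\notin J$. The sequence $(y_g)$ exists by comprehension and has
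$k^3\le\ell/2$ bits, so it is a number $\eta<2^{\ell/2}$. By (O), every column
is decoded correctly.
\end{proof}

\subsection{Induction on the Scale}\label{sec:induction}

Since $s\le2^{\ell/2}$, we may view a number below $a$ as a pair $(i,\eta)$ of
numbers below $2^{\ell/2}$. For each scale $k$, define a $k$-array $Y^{(k)}$ by
\[
Y^{(k)}_{(i,\eta)}=\Dec_k\bigl(\Blk_k(C_i),\eta\bigr),
\]
with an all-zero row when $i\ge s$. The bits of $Y^{(k)}$ are given by one
$\SB$ formula in $k$, $\Pi$ and the lookup tables. No catalogue occurs in this
formula.

\begin{lemma}[$\Vz$]\label{lem:complete}
If $\Pi$ is a resolution refutation of $F$ with $s$ lines, then $Y^{(k)}$ is
complete for every scale $k$.
\end{lemma}
\begin{proof}
First we show that $Y^{(k)}$ is complete whenever there is a catalogue for
scale $k$. Let $\mu$ be any string of $k\ell$ bits. Apply
Lemma~\ref{lem:wide} to $\rho=\Enc_k(\mu)$ to obtain a line $C_i$. Then apply
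Lemma~\ref{lem:code} with $M=\Blk_k(C_i)$ to obtain $\eta$. The row $(i,\eta)$
of $Y^{(k)}$ equals $\mu$.

Now we use induction on $\log k$. This is allowed because, by
Lemma~\ref{lem:flip}, ``$Y^{(k)}$ is complete'' is equivalent to a $\SB$
formula.
\begin{itemize}
\item \textbf{(Base case)} Since $k_0$ is a constant, Fact~\ref{fact:short}
shows that the binary expansions of the numbers below $a^{k_0^2}$ form a
catalogue for scale $k_0$.
\item \textbf{(Induction step)} Suppose that $k>k_0$ and $Y^{(k/2)}$ is
complete. We have $2\log k\le\min(k/2,\ell)$. So Lemma~\ref{lem:tree} with
$h=2\log k$ gives a complete $k^2$-array, which is a catalogue for scale $k$.
\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the least power of two with $K\ge\max(k_0,\lambda_{j+1})$. We check
that $K$ is a scale when $n$ is large. We have
$2\log n\le\ell\le4n/\log^{(j)}n$. Hence $K^4\le\ell$ and
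$K=O(\log^{(j+1)}n)$, and
\[
8Km=\frac{64K\ell}{\delta^2}
=O\!\left(n\cdot\frac{\log^{(j+1)}n}{\log^{(j)}n}\right)\le n .
\]

By Lemma~\ref{lem:complete} and Corollary~\ref{cor:diag}, $\Vz$ proves the
following $\SB$ formula.
\begin{quote}
Suppose that the parameters are as in Section~\ref{sec:params}, that
$K\ge\lambda_{j+1}$ is a scale, that the lookup tables satisfy their
assumptions at all scales up to $K$, and that $F$ is built on $\PHP_n$ via
$\tau$. Then the string $\Pi$ falsifies a clause of $\RefF_s(F)$.
\end{quote}
Apply Fact~\ref{fact:trans}, and substitute the actual bits of $F$, $\tau$ and
the tables. The hypotheses become true formulas without variables, which we
prove by evaluation and cut away. The conclusion then contradicts the clauses
of $\RefF_s(F)$.

The depth depends only on $j$. All numbers and string lengths are polynomial in
$a+|F|$, and $a\le s^4$. The tables are computed in time
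$2^{O(\ell)}=s^{O(1)}$. So the whole refutation is computed in polynomial time.
\end{proof}

\section{A Reversal in the Truly Exponential Regime}\label{sec:reversal}

We now prove Theorem~\ref{thm:equiv}. Both directions use the following
consequence of Fact~\ref{fact:trans}. Suppose that $\Vz$ proves, using lookup
tables, that a $\SB$ definition turns every satisfying assignment of a CNF $G$
into a satisfying assignment of a CNF $G'$. Then a bounded-depth refutation of
$G'$ yields one of $G$ with polynomial overhead. We substitute the defining
formulas into the refutation and derive the substituted clauses of $G'$ from
$G$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\textbf{(2) implies (1).} Let $\eps=\delta^2/(256k_0)$ and
$s=\lfloor2^{\eps n}\rfloor$. Then $\ell\le4\eps n$, so $k_0$ is a scale for
large $n$. By Lemma~\ref{lem:complete}, $\Vz$ proves that a refutation of
$\PHP_n$ with $s$ lines makes $Y^{(k_0)}$ complete. Send each pair of numbers
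below $a$ to the first row of $Y^{(k_0)}$ that begins with this pair. This is a
$\SB$-definable injection from $[a^2]$ into $[a]$, that is, a satisfying
assignment of $\WPHP_a$. Since $a\le s^4$, statement (1) follows.

\medskip\noindent
\textbf{(1) implies (2).} We follow the idea of \cite{dRGN21,LLR24} and
compress a genuine refutation layer by layer. To keep the overhead polynomial,
we start from a refutation with $2^{O(n)}$ lines, as in \cite{BP97}.

For a nonempty set $S$ of pigeons, let
\[
C_S=\bigvee_{p\in S}\ \bigvee_{t\ge|S|-1}x_{p,t}.
\]
If $|S|=1$ this is a pigeon clause, and if $|S|=n+1$ it is empty. Let
$|S|\ge2$ and $t=|S|-2$. For each $p\in S$, resolving $C_{S\setminus\{p\}}$
with the hole clauses of $t$ gives $C_S\vee\bar x_{p,t}$ in at most $n$ steps.
Resolving any one clause $C_{S\setminus\{p\}}$ with these gives $C_S$ in at
most $n$ more steps. So for large $n$ there is a refutation $\Pi_n$ with at
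most $2^{2n}$ lines and height at most $2n^2$. Here the height of a line is the
length of the longest path to it from an axiom.

Let $\eps$ be as in (1). Given a large $a$, put
$n=\lceil(2/\eps)\log a\rceil$ and $s=\lfloor2^{\eps n}\rfloor$. Then
$a^2\le s\le a^{O(1)}$, and $\Pi_n$ has at most $a^b$ lines for a constant $b$.
We use $\Pi_n$ and its heights as a lookup table.

Argue in $\Vz$. Given a satisfying assignment of $\WPHP_a$, sending each pigeon
to its first hole is an injection from $[a^2]$ into $[a]$. Composing it a
constant number of times gives a $\SB$-definable injection
$g\colon[a^b]\to[a]$. We build a refutation with $s$ lines as follows.
\begin{itemize}
\item Put the last line of $\Pi_n$ in position $s-1$.
\item Put every other line $i$ of $\Pi_n$ in position
$a\cdot\mathrm{height}(i)+g(i)$. This is less than $(2n^2+1)a\le s-1$.
\item Fill every remaining position with a fixed clause of $\PHP_n$.
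\end{itemize}
Distinct lines receive distinct positions because $g$ is injective. Premises
have smaller height than their conclusions, so they come earlier. Each line
keeps its justification, with the pointers updated. We have thus defined a
satisfying assignment of $\RefF_s(\PHP_n)$ by $\SB$ formulas, and (2) follows.
\end{proof}

\section{Application to the Proof Analysis Problem}\label{sec:app}

It was observed in \cite{AARK25,ARKR26} that efficient proofs of nontrivial
resolution lower bounds make proof analysis hard. For completeness, we give a
direct reduction.

\begin{proof}[Proof of Corollary~\ref{cor:pap}]
Let $d$ be the depth in Theorem~\ref{thm:main} for $j=1$. Let $\psi$ be a CNF
of size $n$, where we may assume that $n$ is large. Take $\PHP_n$ on fresh
variables and one more fresh variable $z$, and put
\[
\varphi=\{C\vee z: C\in\psi\}\ \cup\ \{C\vee\bar z: C\in\PHP_n\}.
\]
Setting $z=0$ leaves $\psi$, and setting $z=1$ leaves $\PHP_n$. So $\varphi$ is
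satisfiable if and only if $\psi$ is.

Moreover, $\varphi$ is built on $\PHP_n$ via the assignment that sets $z=1$ and
sets all variables of $\psi$ to $0$. Put $s=|\varphi|^b$. Then
$n\le s\le2^{n/\log n}$ for large $n$. Theorem~\ref{thm:main} computes a
depth-$d$ refutation of $\RefF_s(\varphi)$ in polynomial time, and the
p-simulation converts it into an $S$-refutation $\pi$. The map
$\psi\mapsto(\varphi,1^s,\pi)$ is the required reduction from satisfiability.
\end{proof}

\end{document}
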